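\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\uu}{\underline{u}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Connectedness of exponential escaping sets]
 {Connectedness of exponential escaping sets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rempe proved that the escaping set of $f(z)=e^z+a$ is connected if the
singular value $a$ escapes, and also if $a$ is accessible with non-periodic
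kneading sequence. We give a short proof of this theorem that assumes nothing
from the theory of dynamic rays.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C : f^n(z)\to\infty\}, \]
where $f^n$ is the $n$-th iterate; see \cite{BR} for a survey. We are concerned
with the \emph{exponential maps} $f(z)=e^z+a$, $a\in\C$, whose only singular
value is the omitted value $a$. For $a<-1$, the escaping set falls apart into
uncountably many curves. For $a>-1$, however, Rempe \cite{R2} found that it is
connected. Jarque \cite{J} proved the same when $a$ is preperiodic, and Rempe
\cite{R3} extended Jarque's method to a large class of parameters. This class
is described by the following notion from \cite{R1,R3}, in which $J(f)$ is the
Julia set.

\begin{defn}\label{defn:accessible}
The singular value $a$ is \emph{accessible} if some injective curve
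$\gamma:[0,\infty)\to J(f)$ starts at $\gamma(0)=a$, satisfies
$\gamma(t)\in I(f)$ for all $t>0$, and has $\re\gamma(t)\to+\infty$ as
$t\to\infty$.
\end{defn}

Given such a curve, $\Gamma:=f^{-1}(\gamma)$ is the disjoint union of injective
curves $\Gamma_k=\Gamma_0+2\pi ik$, $k\in\Z$. They lie in $I(f)$, and along each
of them the real part runs from $-\infty$ to $+\infty$. Let $S_k$ be the open
\emph{strip} between $\Gamma_k$ and $\Gamma_{k+1}$. If the orbit of $a$ avoids
$\Gamma$, as it does when $a\notin I(f)$, then the \emph{kneading sequence}
$u_0u_1u_2\dots$ is defined by $f^n(a)\in S_{u_n}$. It is \emph{periodic} if
there is $p\geq1$ with $u_{n+p}=u_n$ for all $n\geq0$.

\begin{thm}[Rempe \cite{R3}]\label{thm:main}
The escaping set of $f(z)=e^z+a$ is connected in each of the following cases:
\begin{enumerate}
\item $a\in I(f)$;
\item $a\in J(f)\setminus I(f)$, and $a$ is accessible with non-periodic
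 kneading sequence.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{R3}, and we keep its
strategy, which originates in \cite{J}. One iterates a closed connected set
that separates $I(f)$, and observes that an image reaching infinitely far to
the left is mapped to a set that accumulates at $a$. From \cite{R3} we also
take the idea that two such events force a periodic kneading sequence, and the
idea of bounding the itinerary of a separating set by following a point that it
cuts off.

The simplification lies in what is no longer needed. The proof in \cite{R3}
treats endpoints and non-endpoints of dynamic rays separately. It relies on the
classification of escaping endpoints \cite{SZ}, on the classification of the
path components of $I(f)$ \cite{FRS}, and on the approximation of a ray by other
rays from both sides. It also constructs escaping points by pulling back and
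passing to a limit. We replace all of this by two observations.
\begin{itemize}
\item Suppose that a connected set lies far to the right and has exponentially
 bounded itinerary. Then it escapes as a whole, unless one of its images lies
 entirely in the left half-plane (Lemma~\ref{lem:halfplane}). We apply this
 once near $\infty$ and once near the singular orbit.
\item If a connected set of non-escaping points reaches from $a$ to $\infty$,
 then no loop in $I(f)$ winds around $a$. This gives all the control of the
 singular orbit that we require.
\end{itemize}
Apart from Montel's theorem, we quote only the inclusion $I(f)\subset J(f)$
\cite[Theorem~1]{EL} and two textbook facts of topology, which are stated in
Section~\ref{sec:closed}.

\subsection*{Plan of the article}
Section~\ref{sec:escaping} introduces itineraries and proves
Lemma~\ref{lem:halfplane}. Section~\ref{sec:closed} deals with closed connected
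sets that avoid the escaping set, and Section~\ref{sec:proof} contains the proof
of Theorem~\ref{thm:main}.

\subsection*{Notation}
Throughout, $f(z)=e^z+a$, $I:=I(f)$, $a_n:=f^n(a)$ and $H:=\{\re z\geq0\}$.
Note that $f^{-1}(I)=I$, and that $z\in I$ if and only if
$\re f^n(z)\to+\infty$. Closures and boundaries of plane sets are taken in $\C$.
A set is \emph{bounded to the left} (\emph{right}) if its real parts are bounded
below (above).

\section{Escaping points and itineraries}\label{sec:escaping}

The curve $\gamma$ also exists in case (a) of the theorem. This is contained in
\cite[Theorem~6.5]{SZ}, and a reader content with that reference can skip the
next proof. It is the usual pull-back construction of rays (compare
\cite{DK,SZ}), reduced to the one curve that we need.

\begin{prop}\label{prop:accessible}
If $a\in I$, then $a$ is accessible.
\end{prop}

\begin{proof}
Choose $N\geq1$ with $\re a_n\geq\re a+6$ for all $n\geq N$. For these $n$, let
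$L_n$ be the branch of $f^{-1}$ on the half-plane $\{\re z\geq\re a+2\}$ with
$L_n(a_{n+1})=a_n$; then $|L_n'|\leq1/2$. Given $t\geq0$, set $t_N:=t$ and
$t_{n+1}:=|e^{a_n}|(e^{t_n}-1)$. Then
\[ L_n(a_{n+1}+t_{n+1})=a_n+\operatorname{Log}\bigl(1+\omega(e^{t_n}-1)\bigr),
   \qquad \omega:=|e^{a_n}|e^{-a_n}. \]
As $|\omega|=1$ and $\re\omega>0$, the number $1+\omega(e^{t_n}-1)$ has positive
real part and modulus between $e^{t_n}/\sqrt2$ and $e^{t_n}$. So the right-hand
side is within $\pi/2+\log\sqrt2<2$ of $a_n+t_n$. Writing $\Delta_n(t)$ for the
closed disc of radius $4$ about $a_n+t_n$, we get
$L_n(\Delta_{n+1}(t))\subset\Delta_n(t)$. Hence
$L_N\circ\dots\circ L_{n-1}(a_n+t_n)$ converges, uniformly in $t$, to a curve
$h(t)$ with $h(0)=a_N$ and
\[ f^{n-N}(h(t))\in\Delta_n(t)\qquad(n\geq N). \]
Thus $h(t)\in I$, and $h(t)\to\infty$ as $t\to\infty$. Since
$dt_n/dt\geq6^{n-N}$, the curve $h$ is injective.

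Suppose that $h(t)=a_{N-p}$ with $1\leq p\leq N$. Then $t>0$, so $t_n\to\infty$,
and $a_{n-p}\in\Delta_n(t)$ gives $\re a_{n-p}>\re a_n$ for all large $n$. This
contradicts $\re a_n\to+\infty$. So $h$ avoids $a_0,\dots,a_{N-1}$, and therefore
lifts under $f^N$ to an injective curve $\gamma$ in $I\subset J(f)$ starting at
$a$. Finally, $h(t)\to\infty$ implies $f(\gamma(t))\to\infty$, that is,
$\re\gamma(t)\to+\infty$.
\end{proof}

\subsection*{The strips}
From now on we assume that $a$ is accessible. We fix $\gamma$, $\Gamma_k$ and
$S_k$ as in the introduction, and also the escaping point $w:=\gamma(1)$.

The curve $\Gamma_0$ is traced by a continuous branch of $\log(\gamma(t)-a)$,
whose imaginary part stays bounded as $t\to\infty$ because
$\re\gamma(t)\to+\infty$. For $z\in S_0$, the segment $[z,z+2\pi i]$ meets
$\Gamma_0\cup\Gamma_1$. So for each $R\geq0$ there is a constant $M(R)$ such that
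\begin{equation}\label{eqn:strip}
 |\im z-2\pi k|\leq M(R)\qquad\text{if } z\in\cl{S_k}\text{ and }\re z\geq-R.
\end{equation}
In particular, a sequence in $\cl{S_k}$ with bounded real parts is bounded. It
follows that, for $X\subset\cl{S_k}$,
\begin{equation}\label{eqn:closure}
 \cl{f(X)}=
 \begin{cases}
  f(\cl X) & \text{if $X$ is bounded to the left},\\
  f(\cl X)\cup\{a\} & \text{otherwise}.
 \end{cases}
\end{equation}

\subsection*{Itineraries}
A sequence $\uu=u_0u_1\dots$ of integers is an \emph{itinerary} of a set or
point $X$ if $f^n(X)\subset\cl{S_{u_n}}$ for all $n\geq0$. It is then also an
itinerary of $\cl X$. Every point has an itinerary, which is unique if the orbit
avoids $\Gamma$. Every connected subset of $\C\setminus I$ has one too, since
its images avoid $\Gamma\subset I$.

Put $F(t):=e^t+|a|$. Then $|f^n(z)|\leq F^n(|z|)$, and for $r,c\geq0$ we have
$F^n(r)+c\leq F^n(r+c)$. Also, $F^n(r)$ increases to $\infty$ with $n$. We call
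$\uu$ \emph{exponentially bounded} if, for some $r\geq0$,
\begin{equation}\label{eqn:expbounded}
 2\pi|u_n|\leq F^n(r)\qquad\text{for all }n\geq0.
\end{equation}
Every itinerary of an escaping point $z$ is exponentially bounded: the orbit of
$z$ lies in a half-plane $\{\re\zeta\geq-R\}$, so by \eqref{eqn:strip} we can
take $r=|z|+M(R)$.

\begin{lem}\label{lem:halfplane}
For every $r\geq0$ there is $x>0$ with the following property. Let
$D\subset\{\re z\geq x\}$ be a connected set with an itinerary satisfying
\eqref{eqn:expbounded}. If $f^n(D)$ meets $H$ for every $n$, then $D\subset I$.
\end{lem}

\begin{proof}
Take $\rho>r+M(0)$ so large that $e^{2t}-|a|\geq3F(t)$ for $t\geq\rho$. Set
$x:=2\rho$ and $\rho_n:=F^n(\rho)$. By \eqref{eqn:strip} and
\eqref{eqn:expbounded}, we have $|\im z|\leq\rho_n$ on $f^n(D)\cap H$.

We show by induction that $\re z\geq2\rho_n$ on $f^n(D)$. If this holds for $n$,
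then $|z|\geq3\rho_{n+1}$ on $f^{n+1}(D)$, and so $\re z\geq2\rho_{n+1}$ on
$f^{n+1}(D)\cap H$. Thus the connected set $f^{n+1}(D)$ meets $H$ but not the
imaginary axis. It therefore lies in $H$, which completes the induction.
\end{proof}

\section{Closed sets that avoid the escaping set}\label{sec:closed}

We use two standard facts.
\begin{itemize}
\item \emph{Boundary bumping} \cite[Theorem~5.6]{N}. If $E$ is a non-empty
 proper subset of a continuum $K$, then the closure of each component of $E$
 meets the boundary of $E$ in $K$.
\item \emph{Unicoherence of the plane} \cite[\S57]{K}. If two closed connected
 sets have union $\C$, then their intersection is connected.
\end{itemize}
Let $C\subset\C$ be closed, connected and unbounded, so that $C\cup\{\infty\}$
is a continuum in the sphere. Boundary bumping, applied to small closed discs,
shows that each point of $C\cup\{\infty\}$ lies in arbitrarily small
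non-degenerate subcontinua. If $K$ is such a subcontinuum through $\infty$, then
the components of $K\setminus\{\infty\}$ are unbounded, again by boundary
bumping. So $C$ has unbounded connected subsets outside any given disc.

\begin{prop}\label{prop:left}
Let $C\subset\C$ be closed, connected and unbounded, with at most one escaping
point. If $C$ has an exponentially bounded itinerary, then $f^n(C)$ is unbounded
to the left for some $n\geq0$.
\end{prop}

\begin{proof}
Suppose not, and take $x$ from Lemma~\ref{lem:halfplane}. By \eqref{eqn:strip},
the set $C\cap\{\re z\leq x\}$ is bounded, so $C\cap\{\re z\geq x\}$ contains an
unbounded connected set $D$. If $f^n(D)$ is unbounded, then it is unbounded to
the right by \eqref{eqn:strip}, and hence $f^{n+1}(D)$ is unbounded. So every
$f^n(D)$ meets $H$, and the lemma gives $D\subset I$, a contradiction.
\end{proof}

A \emph{wall} is a closed connected set $A\subset\C\setminus I$ such that $I$
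meets at least two components of $\C\setminus A$. The next lemma and its proof
are from \cite{J}.

\begin{lem}\label{lem:wall}
If $I$ is disconnected, then there is a wall.
\end{lem}

\begin{proof}
There is an open set $U$ with $\partial U\cap I=\emptyset$ that contains some
but not all points of $I$. Passing to a component, we may take $U$ connected.
Let $V$ be a component of $\C\setminus\cl U$ that meets $I$. Both $\cl V$ and
$\C\setminus V$ are connected. By unicoherence, so is their intersection
$\partial V\subset\partial U$, which is therefore a wall.
\end{proof}

\begin{lem}\label{lem:right}
Every wall is unbounded to the right.
\end{lem}

\begin{proof}
Suppose that the wall $A$ is bounded to the right. Then one component of
$\C\setminus A$ contains a right half-plane, and hence all of $\Gamma$. Let $V$
be another component that meets $I$. It lies in a strip and is bounded to the
right, so $W:=f(V)$ is a bounded open set. By \eqref{eqn:closure},
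$\partial W\subset f(A)\cup\{a\}$. Hence $f^n(W)$ is a bounded open set with
\[ \partial f^n(W)\subset f^n(\partial W)\subset f^{n+1}(A)\cup\{a_n\}, \]
and so has at most one escaping boundary point. But a bounded open set that
meets $\Gamma_0$ has at least two boundary points on $\Gamma_0$. Thus all the
sets $f^n(W)$ omit $\Gamma_0$, and $W\cap J(f)=\emptyset$ by Montel's theorem.
This is impossible, as $W$ meets $I$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that the hypotheses of the theorem exclude walls that are
unbounded in both directions.

\begin{thm}\label{thm:twosided}
Suppose that some closed connected set $A\subset\C\setminus I$ is unbounded both
to the left and to the right. Then $a\notin I$, and the kneading sequence is
periodic.
\end{thm}

\begin{proof}
The set $B:=f(A)$ is connected, unbounded and disjoint from $I$, and
$\cl B=B\cup\{a\}$ by \eqref{eqn:closure}. Let $\uu$ be its itinerary, which is
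also an itinerary of $\cl B$ and of $a$.

No path in $I$ joins $\Gamma_j$ to $\Gamma_k$ with $j\neq k$. Otherwise we could
prolong it along $\Gamma_k$ to a path from some $\zeta$ to $\zeta+2\pi i(k-j)$.
Its image would be a loop in $I\setminus\{a\}$ with winding number $k-j$ about
$a$. But such a loop avoids $\cl B$, which is connected, unbounded and contains
$a$. Consequently:
\begin{equation}\label{eqn:three}
 \text{if $P\subset I$ is path-connected and $\cl P$ meets $\cl{S_k}$ and
 $\cl{S_l}$, then $|k-l|\leq3$.}
\end{equation}
Indeed, if $l\geq k+4$, then $P$ would meet both $\Gamma_{k+2}$ and
$\Gamma_{k+3}$.

Apply \eqref{eqn:three} to $P=f^n(\gamma((0,\infty)))$, whose closure contains
$a_n$ and $f^n(w)$. We see that $\uu$ differs from an itinerary of $w$ by at
most $3$ in each entry, and hence is exponentially bounded. By
Proposition~\ref{prop:left} applied to $\cl B$, the set $f^{p-1}(B)$ is unbounded
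to the left for some $p\geq1$. Then $a\in\cl{f^p(B)}$, so $u_pu_{p+1}\dots$ is an
itinerary of $a$ as well. If the orbit of $a$ avoids $\Gamma$, it follows that
$\uu$ is the kneading sequence and is periodic.

It remains to rule out $a\in I$. In that case $\uu$ is bounded. We have just
seen this if the orbit of $a$ avoids $\Gamma$. Otherwise $a_m\in\gamma$ for some
$m\geq1$. Then, for $0\leq j<m$, the set $\bigcup_{k\geq0}f^{j+km}(\gamma)$ is a
path-connected subset of $I$ containing all the points $a_{j+km}$. So
$|u_{j+km}-u_j|\leq3$ by \eqref{eqn:three}, as required.

Now take $x$ from Lemma~\ref{lem:halfplane} for $r=2\pi\max_n|u_n|$, and choose
$N$ with $\re a_n>x$ for all $n\geq N$. Let $K\subset\cl B$ be a non-degenerate
continuum through $a$, so small that $D:=f^N(K)$ lies in $\{\re z\geq x\}$. The
set $D$ has itinerary $u_Nu_{N+1}\dots$, and $f^n(D)$ contains $a_{N+n}\in H$.
So the lemma shows that $D\subset I$, and hence $K\subset I$. This contradicts
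$\cl B\cap I=\{a\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both cases $a$ is accessible, by Proposition~\ref{prop:accessible} or by
assumption. By Lemma~\ref{lem:right} and Theorem~\ref{thm:twosided},
\emph{every wall is bounded to the left}. So, for any wall, one complementary
component contains a left half-plane, and hence all of $\Gamma$. We say that the
wall \emph{cuts off} the points of the other components.

Suppose that $I$ is disconnected. By Lemma~\ref{lem:wall} there is a wall $A$,
and it cuts off some $z\in I$. Then $A$ lies in the strip that contains $z$,
since otherwise the closure of that strip would connect $z$ to $\Gamma$ in
$\C\setminus A$.

The set $f(A)$ is connected and disjoint from $I$, and it is closed by
\eqref{eqn:closure}. It separates $f(z)$ from $w$. For otherwise some path from
$f(z)$ to $w$ would avoid $f(A)\cup\{a\}$, and its lift starting at $z$ would
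join $z$ to $\Gamma$ in $\C\setminus A$. So $f(A)$ is again a wall, and it cuts
off $f(z)$ or $w$.

By induction, every $f^n(A)$ is a wall and lies in the same strip as one of the
points
\[ f^n(z),\quad w,\quad f(w),\quad\dots,\quad f^{n-1}(w). \]
Since $z$ and $w$ have exponentially bounded itineraries, so does $A$. As $A$ is
unbounded by Lemma~\ref{lem:right}, Proposition~\ref{prop:left} shows that one of
the walls $f^n(A)$ is unbounded to the left. This contradiction proves the
theorem.
\end{proof}

\end{document}
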